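\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\OOO}{\mathscr{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\ord}{\operatorname{ord}}
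\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ddiv}{\operatorname{div}}
\newcommand{\tors}{\operatorname{tors}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\title[Jordan property for groups of birational selfmaps]
{A short proof of the Jordan property for groups of birational selfmaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the theorems of Prokhorov and Shramov on the Jordan
property and on boundedness of finite subgroups for groups of birational
selfmaps. Non-uniruled varieties are treated without the Minimal Model
Program, and rationally connected varieties without fixed points or
invariant subvarieties.
\end{abstract}

\maketitle

Throughout, $\Bbbk$ is any field of characteristic zero. Varieties are
geometrically integral. Varieties, divisors and maps are defined
over~$\Bbbk$ unless another field is named. Uniruledness and rational
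connectedness are understood over the algebraic closure.

\section{Introduction}
\label{section:intro}

J.-P.\,Serre asked whether finite groups of automorphisms of function fields
obey the restrictions that Minkowski and Jordan found for finite groups of
matrices. These restrictions have the following names.

\begin{definition}
A group $\Gamma$ \emph{has bounded finite subgroups} if the orders of its
finite subgroups have a common upper bound. It is \emph{Jordan} if, for some
number~$J$, each finite subgroup of $\Gamma$ contains a normal abelian
subgroup of index at most~$J$.
\end{definition}

Let $\Bir(X)$ be the group of birational selfmaps of a variety $X$. Put
$q(X)=\dim H^1(X',\OOO_{X'})$ for a smooth projective model $X'$ of $X$.
The purpose of this paper is to simplify the proofs of the two main results
of Yu.\,Prokhorov and C.\,Shramov in~\cite{PS14}.

\begin{theorem}[{\cite[Theorem~1.4]{PS14}}]
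\label{theorem:Q}
If $\Bbbk$ is finitely generated over $\Q$, then $\Bir(X)$ has bounded
finite subgroups for every variety $X$ over $\Bbbk$.
\end{theorem}

\begin{corollary}
\label{corollary:fields}
The automorphism group of a finitely generated extension of $\Q$ has bounded
finite subgroups.
\end{corollary}

\begin{theorem}[{\cite[Theorem~1.8]{PS14}}]
\label{theorem:main}
Let $X$ be a variety.
\begin{itemize}
\item[(i)] If $X$ is non-uniruled and $q(X)=0$, then $\Bir(X)$ has bounded
finite subgroups.
\item[(ii)] If $X$ is non-uniruled, then $\Bir(X)$ is Jordan.
\item[(iii)] If $q(X)=0$, then $\Bir(X)$ is Jordan.
\end{itemize}
\end{theorem}

\begin{remark}
In~\cite{PS14}, Theorems~\ref{theorem:Q} and~\ref{theorem:main}(iii) carry
the hypothesis that terminal Fano varieties of dimension $\dim X$ are
bounded (Conjecture~BAB). C.\,Birkar has since proved this
in~\cite{Birkar}. We use it for the same two assertions and in the same
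dimension.
\end{remark}

The original proof has two substantial geometric parts. For a non-uniruled
variety, one constructs a quasi-minimal model by the Minimal Model Program
with scaling, and shows that its birational selfmaps are isomorphisms in
codimension one. A.\,Golota~\cite[\S5]{Golota} and Y.\,Luo, S.\,Meng and
D.-Q.\,Zhang~\cite[\S3]{LMZ} have streamlined this part. They keep the
quasi-minimal model, and finish by quoting the Jordan property of
automorphism groups of compact K\"ahler spaces or of projective varieties.
For a rationally connected variety, one quotes the main theorem
of~\cite{PS16}. Its proof finds a fixed point by lifting invariant
rationally connected subvarieties through each step of the Minimal Model
Program. This takes minimal non-klt centers, the connectedness theorem,
subadjunction, and rational connectedness of varieties of Fano type.
Theorem~\ref{theorem:Q} needs a further induction, carried out
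in~\cite[\S7]{PS14}.

We replace all this by two parallel statements, from which both theorems
follow at once.

\begin{proposition}
\label{proposition:nu}
Let $X$ be a smooth projective non-uniruled variety, and let $P$ be its
Picard variety. There is a constant $C=C(X)$ such that every finite group
$G\subset\Bir(X)$ has a subgroup $G'$ of index at most $C$ with a
homomorphism
$$
G'\longrightarrow P(\Bbbk)
$$
whose kernel has order at most $C$.
\end{proposition}

\begin{proposition}
\label{proposition:rc}
Let $X$ be a rationally connected variety of dimension $n$. There is a
constant $C$, depending only on $n$, such that every finite group
$G\subset\Bir(X)$ has a subgroup $G'$ of index at most $C$ with a
homomorphism
$$
G'\longrightarrow\mathbb{G}_{\mathrm m}^n(\Bbbk')
$$
whose kernel has order at most $C$. Here $\Bbbk'$ is an extension of $\Bbbk$
of degree at most $C$, which may depend on~$G$.
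\end{proposition}

To prove Proposition~\ref{proposition:nu} we stay on the given smooth model.
Only finitely many of its prime divisors can be contracted by birational
selfmaps. We delete them and let $\Bir(X)$ act on the class group of what
remains. To prove Proposition~\ref{proposition:rc} we build a transcendence
basis of semi-invariant functions over which the function field has bounded
degree. This is a birational statement, so nothing has to be followed
through flips or contractions, and the induction step is linear algebra on
the generic fiber of a Mori fiber space. Neither proof relies on the
theorems of~\cite{PS14} or~\cite{PS16}.

Several ideas are borrowed. The splitting of the problem by the maximal
rationally connected fibration, and the passage from the Neron--Severi group
to the Picard variety to the stabilizer of a polarization, come
from~\cite{PS14}. The two lemmas of~\S\ref{section:divisors} are forms of
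known properties of the divisorial Zariski decomposition of
N.\,Nakayama~\cite[Chapter~III]{Nakayama} and S.\,Boucksom~\cite{Boucksom},
which was applied to quasi-minimal models in~\cite[\S4]{Golota}; we prove
them directly. Actions by pseudo-automorphisms on open subsets were studied
by S.\,Cantat and Y.\,de~Cornulier~\cite{CC}. Semi-invariant
pluri-anticanonical sections appear, for a single Fano variety,
in~\cite[Lemma~4.6]{PS16}. Semilinear actions on the generic fiber were used
by Serre for conic bundles~\cite[\S5]{Serre2009}, and by A.\,Guld to find
nilpotent subgroups of bounded index~\cite{Guld}.

\smallskip
The paper is arranged as follows. The results we quote are stated
in~\S\ref{section:basics}. Proposition~\ref{proposition:nu} is proved
in~\S\ref{section:divisors} and~\S\ref{section:nu}, and
Proposition~\ref{proposition:rc} in~\S\ref{section:rc}.
Theorems~\ref{theorem:main} and~\ref{theorem:Q} are deduced
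in~\S\ref{section:main} and~\S\ref{section:Q}. We close
in~\S\ref{section:discussion} with comments on the constants.

\section{Basic facts}
\label{section:basics}

Minkowski's theorem says that $\GL_N(\Z)$ has bounded finite subgroups
(see~\cite[Theorem~1]{Serre2007}). Jordan's theorem says that
$\GL_N(\Bbbk)$ is Jordan, with a constant depending only on $N$
(see~\cite[Theorem~36.13]{CR}).

A subgroup of index $J$ contains a normal subgroup of index at most $J!$.
So when checking the Jordan property we may ignore normality.

\begin{lemma}[{A.\,Klyachko, cf.~\cite[Lemma~2.8]{PS14}}]
\label{lemma:center}
Let $G$ be a finite group with a normal subgroup $G_0$ of order at most $C$,
such that $G/G_0$ is abelian and generated by $r$ elements. Then the center
of $G$ has index at most $C^{r+C}$.
\end{lemma}
\begin{proof}
All conjugates of $x\in G$ lie in $xG_0$, so the centralizer of $x$ has
index at most~$C$. The center is the intersection of the centralizers of at
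most $r+C$ generators.
\end{proof}

We need four general theorems of birational geometry. Only the first is used
for non-uniruled varieties. For a smooth projective variety $X$, let
$N^1(X)$ be the finite-dimensional space of $\R$-divisors modulo numerical
equivalence, and let $[D]$ be the class of $D$ in it.

\begin{theorem}[{\cite[Corollary~0.3]{BDPP}}]
\label{theorem:BDPP}
If $X$ is smooth, projective and non-uniruled, then $[K_X]$ is a limit of
classes of effective $\Q$-divisors.
\end{theorem}

Equivalently, $K_X+\varepsilon H$ is big for $H$ ample and every rational
$\varepsilon>0$. Bigness is unaffected by field extensions, so the statement
over $\Bbbk$ follows from the one over~$\mathbb{C}$.

\begin{theorem}[{\cite[\S IV.5]{Kollar}, \cite[Corollary~1.4]{GHS}}]
\label{theorem:MRC}
Every variety $X$ has a dominant rational map to a smooth projective
non-uniruled variety $Z$ (possibly a point), such that the generic fiber is
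rationally connected and the subfield $\Bbbk(Z)\subset\Bbbk(X)$ is preserved
by $\Bir(X)$.
\end{theorem}

\begin{theorem}[{\cite[Corollary~1.3.3]{BCHM}}]
\label{theorem:MFS}
Let a finite group $G$ act birationally on a rationally connected variety
$X$ of positive dimension. Then $X$ is $G$-equivariantly birational to a
projective $G$-variety $Y$ with a surjective $G$-equivariant morphism
$Y\to S$ whose generic fiber is a terminal Fano variety of positive
dimension over~$\Bbbk(S)$.
\end{theorem}

This is the existence of a $G$-Mori fiber space. To start the program,
normalize a projective model of $\Bbbk(X)^G$ in $\Bbbk(X)$ and resolve
singularities equivariantly. For the program with a group action and over a
non-closed field, see~\cite[\S2.2]{KM} and~\cite{Prokhorov}.

\begin{theorem}[{\cite[Theorem~1.1]{Birkar}}]
\label{theorem:BAB}
For every $n$ there are positive integers $m$ and $d$ with the following
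property. If $F$ is a terminal Fano variety of dimension at most $n$ over a
field of characteristic zero, then $-mK_F$ is a very ample Cartier divisor,
and
$$
\dim H^0(F,-mK_F)\le d,\qquad (-mK_F)^{\dim F}\le d.
$$
\end{theorem}

This is the usual working form of Conjecture~BAB in dimension $n$. Its
conclusions can be checked over the algebraic closure, and smaller
dimensions are covered by taking products with projective spaces.

\section{Contractible divisors}
\label{section:divisors}

In this section and the next, $X$ is a smooth projective non-uniruled
variety of positive dimension. Degrees of divisors are taken with respect to
a fixed projective embedding.

\begin{definition}
A prime divisor $E\subset X$ is \emph{contractible} if some $g\in\Bir(X)$
maps its generic point to a point of codimension at least two.
A \emph{canonical sequence} is a sequence of $\R$-divisors $D_j$ on $X$,
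effective for $j\gg0$, such that $[D_j]\to[K_X]$.
\end{definition}

Canonical sequences exist by Theorem~\ref{theorem:BDPP}. By a
\emph{resolution} of $g\in\Bir(X)$ we mean a smooth projective variety $W$
with birational morphisms $\alpha,\beta\colon W\to X$ such that
$\beta=g\circ\alpha$.

\begin{lemma}
\label{lemma:multiplicity}
If $E$ is contractible and $(D_j)$ is a canonical sequence, then
$$
\liminf_j\,\mult_E D_j\ge 1.
$$
\end{lemma}
\begin{proof}
Take a resolution of a map contracting $E$. The strict transform
$E'=\alpha^{-1}_*E$ is $\beta$-exceptional. We have
$$
K_W\sim\alpha^*K_X+R_\alpha\sim\beta^*K_X+R_\beta,
$$
where the ramification divisors $R_\alpha$ and $R_\beta$ are effective and
exceptional for $\alpha$ and $\beta$ respectively, and
$\mult_{E'}R_\beta\ge1$.

Put $F_j=\alpha^*D_j+R_\alpha$, so that $[F_j]\to[K_W]$. Since $X$ is smooth,
$\beta^*\beta_*$ induces a linear endomorphism of $N^1(W)$. Hence
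$$
[F_j-\beta^*\beta_*F_j]\longrightarrow[K_W-\beta^*K_X]=[R_\beta].
$$
The divisors $F_j-\beta^*\beta_*F_j$ and $R_\beta$ are $\beta$-exceptional,
and prime exceptional divisors are linearly independent in $N^1(W)$
(see~\cite[Lemma~3.39]{KM}). So the convergence holds coefficient by
coefficient. For $j\gg0$ the divisor $\beta^*\beta_*F_j$ is effective, and
therefore
\[
\mult_E D_j=\mult_{E'}F_j\ge\mult_{E'}(F_j-\beta^*\beta_*F_j)
\longrightarrow\mult_{E'}R_\beta\ge1.\qedhere
\]
\end{proof}

\begin{lemma}
\label{lemma:rigid}
Let $E_1,\ldots,E_r$ be distinct contractible divisors. Let $M_j$ be
effective $\R$-divisors having no $E_i$ as a component. If
$[M_j]\to\sum a_i[E_i]$ with $a_i\in\R$, then all $a_i$ are zero.
\end{lemma}
\begin{proof}
Fix $\varepsilon>0$ such that $\varepsilon a_i<1$ for all $i$. If $(D_j)$ is
any canonical sequence, then by Lemma~\ref{lemma:multiplicity} so is
$$
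D_j+\varepsilon\Big(M_j-\sum a_iE_i\Big).
$$
Applying this $l$ times to a fixed canonical sequence, we get
$\mult_{E_i}D_j\ge l\varepsilon a_i$ for all large $j$. But $l$ is
arbitrary, while the numbers $\mult_{E_i}D_j\le\deg D_j$ are bounded. Thus
$a_i\le0$ for all $i$. Since $\sum a_i\deg E_i=\lim\deg M_j\ge0$, all $a_i$
vanish.
\end{proof}

Taking $M_j=0$, we see that contractible divisors are linearly independent
in $N^1(X)$. In particular there are finitely many of them. From now on
$E_1,\ldots,E_r$ is the full list, and
$$
U=X\setminus(E_1\cup\ldots\cup E_r).
$$

\begin{corollary}
\label{corollary:sections}
For every divisor $H$ on $X$, the space $H^0(U,H)$ is finite-dimensional
over~$\Bbbk$.
\end{corollary}
\begin{proof}
For a non-zero function $f\in H^0(U,H)\subset\Bbbk(X)$, write
$$
H+\ddiv(f)=M-\sum a_iE_i,
$$
where $M$ is effective and has no $E_i$ as a component. Then
$[M]=[H]+\sum a_i[E_i]$. Suppose that the vectors $a=(a_1,\ldots,a_r)$ are
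unbounded as $f$ varies. Choose a sequence of functions along which
$\|a\|\to\infty$ and $a/\|a\|$ tends to a unit vector $b$. Then
$[M]/\|a\|\to\sum b_i[E_i]$, contrary to Lemma~\ref{lemma:rigid}. So all
$a_i$ are bounded by one integer $c$, and
$H^0(U,H)\subset H^0\big(X,H+c\sum E_i\big)$.
\end{proof}

\section{Groups acting on non-uniruled varieties}
\label{section:nu}

Let $\Bir(X)$ act on $\Bbbk(X)$ by $gf=f\circ g^{-1}$. If a prime divisor
$D$ is not contractible, then its image $g(D)$ is a prime divisor, and
$\ord_{g(D)}(gf)=\ord_D(f)$. Moreover, $g(D)$ is not contractible: if $h$
contracted it, then $hg$ would contract $D$. Thus $\Bir(X)$ permutes the
prime divisors of $U$ and preserves principal divisors. So it acts on
$$
\Cl(U)=\Pic(X)/\langle E_1,\ldots,E_r\rangle.
$$

\begin{lemma}[{cf.~\cite[Lemma~5.2]{PS14}}]
\label{lemma:stabilizer}
Let $H$ be a very ample divisor on $X$. The stabilizer
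$\Gamma_H\subset\Bir(X)$ of its class in $\Cl(U)$ is finite.
\end{lemma}
\begin{proof}
The space $V=H^0(U,H)$ is finite-dimensional by
Corollary~\ref{corollary:sections}, and it contains $H^0(X,H)$. So it
defines a birational map from $X$ to a subvariety $X'\subset\PP(V^\vee)$
lying in no hyperplane. For $g\in\Gamma_H$, write $gH=H+\ddiv(f_g)$ on $U$.
Then $f\mapsto f_g\cdot gf$ is a linear automorphism of $V$. Hence the
selfmap of $X'$ given by $g$ is the restriction of a projective
transformation.

The stabilizer of $X'$ in $\PGL(V^\vee)$ is a linear algebraic group, and it
acts faithfully on $X'$. If it had positive dimension, then over
$\bar\Bbbk$ it would contain $\mathbb{G}_{\mathrm a}$ or
$\mathbb{G}_{\mathrm m}$, whose orbits would make $X'$ uniruled. So it is
finite, and so is $\Gamma_H$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition:nu}]
We may assume that $X$ is not a point. Put
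$\Pic^0(X)=\Pic(X)\cap P(\Bbbk)$. Since the $E_i$ are numerically
independent, $\Pic^0(X)$ embeds into $\Cl(U)$. The quotient
$$
N=\Cl(U)/\Pic^0(X)
$$
is finitely generated by the Neron--Severi theorem.

The Picard variety is a birational invariant, so $\Bir(X)$ acts on $P$ by
automorphisms of an abelian variety. In terms of a resolution, $g$ acts as
$(\beta^*)^{-1}\alpha^*$, which on divisor classes is $\beta_*\alpha^*$. The
action of $g$ on $\Cl(U)$ is also induced by $\beta_*\alpha^*$, because every
prime divisor of $U$ is the image under $g$ of a prime divisor of $U$. Thus
$\Pic^0(X)\subset\Cl(U)$ is invariant, and the two actions agree on it.

Now $\Bir(X)$ acts on the free abelian group of finite rank
$$
(N/N_{\tors})\oplus\End(P),
$$
by left multiplication on the second summand. Let $G'$ be the kernel of this
action in~$G$. By Minkowski's theorem, $[G:G']$ is bounded in terms of $X$.
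The group $G'$ acts trivially on $P$, and hence on $\Pic^0(X)$.

Fix, independently of $G$, a very ample divisor $H_0$, and put
$H=|N_{\tors}|\cdot H_0$. For $g\in G'$ the class of $gH_0-H_0$ in $N$ is
torsion, so the element $\tau(g)=gH-H$ of $\Cl(U)$ lies in $\Pic^0(X)$. For
$g,h\in G'$ we have
$$
\tau(gh)=g\tau(h)+\tau(g)=\tau(h)+\tau(g).
$$
So $\tau\colon G'\to P(\Bbbk)$ is a homomorphism. Its kernel lies in
$\Gamma_H$, which is finite by Lemma~\ref{lemma:stabilizer} and does not
depend on $G$.
\end{proof}

\section{Groups acting on rationally connected varieties}
\label{section:rc}

Actions in this section need not be faithful. A non-zero vector $x$ in a
$\Bbbk$-linear representation of $G$ is \emph{semi-invariant} if
$gx\in\Bbbk x$ for all $g\in G$. If $G$ acts on a field $L$, an additive
action on an $L$-vector space is \emph{semilinear} if $g(fx)=g(f)g(x)$ for
all $f\in L$ and all vectors~$x$.

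\begin{lemma}
\label{lemma:semilinear}
Let a finite group $G$ act by $\Bbbk$-automorphisms on a purely
transcendental extension $L=\Bbbk(t_1,\ldots,t_s)$, with all variables $t_i$
semi-invariant. Let $V$ be an $L$-vector space of finite dimension $N$ with
a semilinear action of $G$. Then $V$ is spanned over $L$ by a $G$-invariant
$\Bbbk$-subspace $V_0$ with $\dim_{\Bbbk}V_0=N$.
\end{lemma}
\begin{proof}
Consider the valuation $L^*\to\Z^s$ that sends a polynomial to the
lexicographically smallest exponent of its monomials. It is $G$-invariant,
since $G$ multiplies monomials by constants. Let $R$ be its valuation ring
and $\mathfrak m$ the maximal ideal. Then $R/\mathfrak m=\Bbbk$.

Let $\Lambda\subset V$ be the $R$-module generated by the $G$-orbits of the
vectors of a basis. It is $G$-invariant. A finitely generated torsion free
module over a valuation ring is free, so $\Lambda\simeq R^N$. By averaging
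over $G$, the surjection of $\Bbbk$-linear representations
$$
\Lambda\longrightarrow\Lambda/\mathfrak m\Lambda\simeq\Bbbk^N
$$
has an equivariant section. Its image $V_0$ generates $\Lambda$ over $R$ by
Nakayama's lemma, and so spans $V$ over $L$.
\end{proof}

For a finite extension $\Bbbk'\supset\Bbbk$, we extend an action on
$\Bbbk(X)$ to the field $\Bbbk'(X)=\Bbbk(X)\otimes_{\Bbbk}\Bbbk'$ by letting
the group act trivially on $\Bbbk'$.

\begin{lemma}
\label{lemma:basis}
For every $n$ there is a constant $C(n)$ with the following property. Let
$X$ be a rationally connected variety of dimension $n$ over any field
$\Bbbk$ of characteristic zero, and let a finite group $G$ act on $\Bbbk(X)$
by $\Bbbk$-automorphisms. Then there are an extension $\Bbbk'\supset\Bbbk$,
a subgroup $G'\subset G$, and a transcendence basis $t_1,\ldots,t_n$ of
$\Bbbk'(X)$ over $\Bbbk'$ consisting of $G'$-semi-invariants, such that
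$$
[\Bbbk':\Bbbk],\qquad [G:G'],\qquad [\Bbbk'(X):\Bbbk'(t_1,\ldots,t_n)]
$$
are all at most $C(n)$.
\end{lemma}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Here ``bounded''
means bounded in terms of $n$. We will twice replace $\Bbbk$ by an extension
of bounded degree and $G$ by a subgroup of bounded index. Such a replacement
preserves semi-invariance. It also preserves degrees of extensions of
function fields, since our varieties are geometrically integral.

Take $Y\to S$ as in Theorem~\ref{theorem:MFS}. The variety $S$ is dominated
by $X$, so it is rationally connected, of dimension $s<n$. By induction,
after a first replacement the field $\K=\Bbbk(S)$ has a semi-invariant
transcendence basis $t_1,\ldots,t_s$ with
$$
[\K:L]\le C(s),\qquad\text{where } L=\Bbbk(t_1,\ldots,t_s).
$$

Let $F$ be the generic fiber of $Y\to S$. It is a terminal Fano variety over
$\K$ of dimension $r=n-s$, with function field $\Bbbk(X)$. Take $m$ and $d$
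from Theorem~\ref{theorem:BAB}, and put
$$
V=H^0(F,-mK_F).
$$
This is the space of sections of $(\det T_{F/\K})^{\otimes m}$ over the
smooth locus of $F$, so $G$ acts on it naturally. The action is semilinear
over $\K$, and the ratio $x/y\in\Bbbk(X)$ of two non-zero sections satisfies
$g(x/y)=gx/gy$.

Regard $V$ as a vector space over the smaller field $L$. Its dimension $N$
is at most $d\,C(s)$. Let $V_0\subset V$ be given by
Lemma~\ref{lemma:semilinear}. By Jordan's theorem, a subgroup of bounded
index in $G$ has abelian image in $\GL(V_0)\simeq\GL_N(\Bbbk)$. At most $N$
characters of this subgroup occur in $V_0\otimes\bar\Bbbk$, and the Galois
group of $\Bbbk$ permutes them. So the subgroup is diagonalizable over an
extension of degree at most $N!$. After a second replacement, we may
therefore assume that $V$ is spanned by semi-invariants.

Choose a $\K$-basis $x_0,\ldots,x_l$ of $V$ among these semi-invariants. It
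embeds $F$ into $\PP^l_{\K}$ as a subvariety of degree at most $d$. The
functions $x_i/x_0$ are semi-invariant and generate $\Bbbk(X)$ over $\K$.
After renumbering, the functions
$$
t_{s+i}=x_i/x_0,\qquad 1\le i\le r,
$$
form a transcendence basis over $\K$. The linear projection
$(x_0:\ldots:x_r)\colon F\dashrightarrow\PP^r_{\K}$ is then dominant and
generically finite. Its general geometric fiber consists of isolated points
of a linear section of $F$, so its degree is at most $d$ by B\'ezout's
theorem. Hence
\[
[\Bbbk(X):\Bbbk(t_1,\ldots,t_n)]
=[\Bbbk(X):\K(t_{s+1},\ldots,t_n)]\cdot[\K:L]\le d\,C(s).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition:rc}]
Apply Lemma~\ref{lemma:basis}, and consider the homomorphism
$$
G'\longrightarrow\mathbb{G}_{\mathrm m}^n(\Bbbk'),\qquad
g\longmapsto(gt_1/t_1,\ldots,gt_n/t_n).
$$
Its kernel acts faithfully on $\Bbbk'(X)$ and trivially on
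$\Bbbk'(t_1,\ldots,t_n)$. So its order is at most the degree of this
extension, which is at most $C(n)$.
\end{proof}

\section{Proof of Theorem~\ref{theorem:main}}
\label{section:main}

We may take $X$ smooth and projective. Let $X\dashrightarrow Z$ be the map
of Theorem~\ref{theorem:MRC}, and let $X_\eta$ be its generic fiber, a
rationally connected variety over $\Bbbk(Z)$. Restriction to the subfield
$\Bbbk(Z)$ gives an exact sequence
\begin{equation}
\label{eq:MRC}
1\longrightarrow\Bir(X_\eta)\longrightarrow\Bir(X)\longrightarrow\Bir(Z).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
(i) The Picard variety $P$ of $X$ has dimension $q(X)=0$. By
Proposition~\ref{proposition:nu}, finite subgroups of $\Bir(X)$ have order
at most $C^2$.

(ii) Every finite subgroup of $P(\Bbbk)$ is abelian and generated by $2q(X)$
elements. Apply Lemma~\ref{lemma:center} to the group $G'$ of
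Proposition~\ref{proposition:nu}.

(iii) Regular $1$-forms on $Z$ pull back injectively to $X$, so $q(Z)=0$.
By~(i) and~\eqref{eq:MRC}, every finite group $G\subset\Bir(X)$ meets
$\Bir(X_\eta)$ in a subgroup whose index is bounded in terms of $X$.
A finite group of points of $\mathbb{G}_{\mathrm m}^n$ is abelian and
generated by $n$ elements. So $\Bir(X_\eta)$ is Jordan by
Proposition~\ref{proposition:rc} and Lemma~\ref{lemma:center}. Hence $G$ has
an abelian subgroup of bounded index.
\end{proof}

\section{Proof of Theorem~\ref{theorem:Q}}
\label{section:Q}

\begin{proof}[Proof of Theorem~\ref{theorem:Q}]
By~\eqref{eq:MRC}, it suffices to bound the finite subgroups of $\Bir(Z)$
and of $\Bir(X_\eta)$.

The group of $\Bbbk$-points of the Picard variety of $Z$ is finitely
generated, by the Mordell--Weil--N\'eron theorem
(see~\cite[Chapter~6, Theorem~1]{Lang}). So its torsion subgroup is finite,
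and $\Bir(Z)$ has bounded finite subgroups by
Proposition~\ref{proposition:nu}.

For $\Bir(X_\eta)$, by Proposition~\ref{proposition:rc} it is enough to
bound the order $l$ of a root of unity $\zeta$ that has degree at most $C$
over $\K=\Bbbk(Z)$. Since $\K$ is finitely generated, the algebraic closure
$\K_0$ of $\Q$ in $\K$ is a number field. The coefficients of the minimal
polynomial of $\zeta$ over $\K$ are algebraic numbers, so they lie in
$\K_0$. Thus Euler's function satisfies
$$
\varphi(l)=[\Q(\zeta):\Q]\le C\cdot[\K_0:\Q],
$$
which bounds $l$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:fields}]
Let $\K$ be the given field, and let $\Bbbk$ be the algebraic closure of
$\Q$ in it. Then $\Bbbk$ is a number field preserved by $\Aut(\K)$, and
$\K=\Bbbk(X)$ for a variety $X$ over $\Bbbk$. The subgroup
$\Bir(X)\subset\Aut(\K)$ has index at most $[\Bbbk:\Q]$, so
Theorem~\ref{theorem:Q} applies.
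\end{proof}

\section{Discussion}
\label{section:discussion}

The constant in Proposition~\ref{proposition:rc} depends only on the
dimension. Together with Lemma~\ref{lemma:center}, this reproves the main
theorem of~\cite{PS16}: the groups $\Bir(X)$, for all rationally connected
varieties $X$ of a given dimension, share one Jordan constant. In
particular, \S\ref{section:rc} contains a short derivation of the Jordan
property of the Cremona groups from Theorems~\ref{theorem:MFS}
and~\ref{theorem:BAB}.

The proof of Lemma~\ref{lemma:basis} computes $C(n)$ recursively from the
Jordan constants of general linear groups and the numbers $d$ of
Theorem~\ref{theorem:BAB}. It is the only place where the Minimal Model
Program or boundedness of Fano varieties is used. This suggests the
following.

\begin{question}
Can Lemma~\ref{lemma:basis} be proved without boundedness of Fano varieties,
with an explicit value of $C(n)$?
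\end{question}

\end{document}
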